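\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\abar}{{\bar a}}
\newcommand{\xbar}{{\bar x}}
\newcommand{\hull}[1]{\lceil #1\rceil}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Span}{span}
\renewcommand{\leq}{\leqslant}
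\renewcommand{\geq}{\geqslant}

\title[Algebraic closure without Mordell--Lang]{Algebraic closure in Zilber's exponential field without Mordell--Lang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aslanyan and Kirby's description of the model-theoretic algebraic closure in Zilber's exponential field. The main step is a Schanuel-type inequality over the periodic points of one field automorphism. It is proved by elementary algebra, and no Diophantine theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix some elements of an algebraically closed field, and ask which further elements they determine up to finitely many possibilities. With only addition and multiplication available, these are the roots of polynomials over the field that the given elements generate. An exponential function offers another way to pin an element down: it may be part of a solution to a system with more independent exponential equations than unknowns. The theorem considered here says that in Zilber's field such overdetermined systems account for everything new.

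For a subset $B$ of a structure, the \emph{model-theoretic algebraic closure} $\acl(B)$ consists of the elements lying in some finite $B$-definable set. Our structures are \emph{exponential fields}: fields $F$ of characteristic $0$ with a homomorphism $\exp:(F,+)\to F^\times$, also written $x\mapsto e^x$. Let $\gen{B}^{\EA}$ be the least subfield containing $B$ that is closed under $\exp$ and relatively algebraically closed in $F$. The set $\acl(B)$ has both closure properties, so it contains $\gen{B}^{\EA}$.

Zilber \cite{Zil05} constructed an exponential field $\B$ in which the statement of Schanuel's conjecture holds, and conjectured that it is isomorphic to $\C_{\exp}$. Each $B\subseteq\B$ has a \emph{strong hull} $\hull{B}$, a $\Q$-vector space which collects the kernel of $\exp$ and the solutions of overdetermined systems over $B$. The definitions are recalled in Section~\ref{sec:prelim}. Put $\hull{B}^{\EA}:=\gen{\hull{B}}^{\EA}$.

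\begin{theorem}[Aslanyan--Kirby \cite{AK25}]\label{thm:main}
If $B$ is any subset of $\B$, then $\acl(B)=\hull{B}^{\EA}$.
\end{theorem}

The difficult part is the inclusion $\hull{B}\subseteq\acl(B)$. Aslanyan and Kirby first isolate the type of a basis of the hull, using Kummer theory and the homogeneity of $\B$. They then apply Laurent's theorem \cite{Lau84}, the Mordell--Lang conjecture for tori, to reduce to the case where the multiplicative part of the locus of that basis is a coset. This case is settled by an induction on dimension, with separate arguments for automorphism groups and for Puiseux polynomials. For the opposite inclusion they treat subfields closed under logarithms first, and then analyse hulls inside towers of exponentials and logarithms.

Our proof looks at one field automorphism $\sigma$ at a time. If $\sigma$ preserves a finite-dimensional space $H$ and respects $\exp$ up to roots of unity, we show that $H$ has non-negative predimension over its periodic points. When $H$ is a hull, minimality then makes every point of $H$ periodic. Since torsion subgroups of $\GL_n(\Q)$ are finite, the difficult inclusion follows. This argument needs neither Laurent's theorem nor isolation of types, and it works in every exponential field with standard kernel and the Schanuel Property. The opposite inclusion is proved in one step, inside a finite-dimensional hull.

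Several ideas are taken from \cite{AK25}: the definable set $V^\dagger_L$ and the observation that each of its points spans the hull, the use of the first inclusion in proving the second, and the two ways of producing conjugates in Section~\ref{sec:upper}. Lemma~\ref{lem:unit} is a weak, qualitative variant of the theorems on unit equations over function fields \cite{Vol85,BM86,EZ08}, and the device of dividing by one term and differentiating goes back to Borel \cite{Bor97}. Proposition~\ref{prop:indep} is related to the descriptions of invariant subvarieties of semiabelian varieties in \cite{Hru01,PR04}. The form of Proposition~\ref{prop:schanuel} is modelled on Ax's theorem \cite{Ax71}, with an automorphism in place of a derivation. None of these results is assumed below.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the background on $\B$. Section~\ref{sec:periodic} proves an independence statement about fields with an automorphism, in which exponentiation plays no part. We deduce the inclusion $\hull{B}\subseteq\acl(B)$ in Section~\ref{sec:lower} and finish the proof of Theorem~\ref{thm:main} in Section~\ref{sec:upper}. Section~\ref{sec:discussion} comments on the hypotheses and on the complex case.

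\section{Zilber's field and its strong subspaces}\label{sec:prelim}

The field $\B$ is algebraically closed, of cardinality continuum, and its exponential map is onto $\B^\times$. It has standard kernel and the Schanuel Property, and is Strongly Exponentially-Algebraically Closed. Together with the Countable Closure Property, which we never use directly, these conditions determine it up to isomorphism \cite{Zil05,BK18}.

\subsection{Predimension and the strong hull}
An exponential field $F$ has \emph{standard kernel} if $\ker(\exp)=\tau\Z$ with $\tau$ transcendental. In that case $F$ contains the group $\mu$ of all roots of unity, and $e^x\in\mu$ exactly when $x\in\Q\tau$. The ring $\Z=\{x: x\ker(\exp)\subseteq\ker(\exp)\}$ is $\emptyset$-definable, and hence so are $\Q$ and the set $\{\pm\tau\}$ of generators of the kernel (see \cite[\S2]{KMO12}). In particular $\tau\in\acl(\emptyset)$.

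For a $\Q$-subspace $L\subseteq F$ and a finite tuple $\xbar$, put
\[
F_L:=\Q(L\cup\exp(L)),\qquad
\delta(\xbar/L):=\td(\xbar,e^{\xbar}/F_L)-\ldim_\Q(\xbar/L).
\]
The \emph{Schanuel Property} says that $\delta(\xbar/0)\geq0$ for all $\xbar$. For the rest of this subsection $F$ has standard kernel and the Schanuel Property.

A subspace $L$ is \emph{strong} if $\tau\in L$ and $\delta(\xbar/L)\geq0$ for all $\xbar$. Intersections and directed unions of strong subspaces are strong. So each $B\subseteq F$ lies in a least strong subspace, its \emph{hull} $\hull{B}$, and this is the union of the hulls of the finite subsets of $B$ (see \cite[\S2]{Kir13}).

By a \emph{space} we shall mean a finite-dimensional $\Q$-subspace of $F$ containing $\tau$. For spaces $L\subseteq H$ write
\[
\delta(H):=\td(F_H/\Q)-\dim H,\qquad \delta(H/L):=\delta(H)-\delta(L).
\]
Thus $\delta(H/L)=\delta(\abar/L)$ for any basis $\abar$ of $H$ over $L$. The following minimality property is standard.

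\begin{lemma}\label{lem:hull}
The hull of a space $L$ is a space. Every space $H\supseteq L$ satisfies $\delta(H)\geq\delta(\hull{L})$. If equality holds then $H$ is strong, and so contains $\hull{L}$.
\end{lemma}

\begin{proof}
The predimensions of the spaces containing $L$ are non-negative integers, so they have a minimum. A space attaining it is strong, and therefore contains $\hull{L}$. As $\hull{L}$ is itself strong, it attains the minimum too.
\end{proof}

In particular, if $L$ is a strong space and $\delta(H/L)=0$, then $H$ is strong.

\subsection{Strong Exponential-Algebraic Closedness}
We write $\Loc(\bar z/k)$ for the smallest Zariski closed set defined over the field $k$ that contains $\bar z$. Given a space $L$ and a subvariety $V\subseteq\ga^n\times\gm^n$, let
\[
V^\dagger_L:=\{\xbar\in F^n:(\xbar,e^{\xbar})\in V\text{ and $\xbar$ is $\Q$-linearly independent over $L$}\}.
\]
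Since $\Q$ is definable, this set is definable over $L$ whenever $V$ is defined over $F_L$.

Suppose $V$ is irreducible. It is \emph{free} if, for each non-zero $\bar m\in\Z^n$, neither $\sum m_ix_i$ nor $\prod y_i^{m_i}$ is constant on $V$. It is \emph{rotund} if, for each integer matrix $M$ with $n$ columns, the image of $V$ under $(\xbar,\bar y)\mapsto(M\xbar,\bar y^M)$ has dimension at least the rank of $M$. \emph{Strong Exponential-Algebraic Closedness} says that $V^\dagger_L\neq\emptyset$ for every space $L$ and every free, rotund $V$ of dimension $n$. Such a $V^\dagger_L$ is in fact infinite when $n\geq1$, because we may enlarge $L$ by the points already found.

\subsection{Good bases and homogeneity}
Two facts from the construction of $\B$ will be needed, both only in Section~\ref{sec:upper}. Let $H$ and $H'$ be spaces in $\B$ containing a space $L$. An \emph{isomorphism from $H$ to $H'$ over $L$} is a field isomorphism $F_H\to F_{H'}$ which fixes $F_L$ pointwise, maps $H$ onto $H'$, and commutes with $\exp$ on $H$.

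A basis $\abar$ of $H$ over $L$ is \emph{good} if, whenever
\begin{equation}\label{eq:locus}
\Loc(\abar',e^{\abar'}/F_L)=\Loc(\abar,e^{\abar}/F_L),
\end{equation}
the assignment $\abar\mapsto\abar'$ extends to an isomorphism from $H$ to $L+\Span_\Q(\abar')$ over $L$.

\begin{fact}[{\cite[Proposition~3.22]{BK18}}]\label{fact:good}
For any basis $\abar$ of $H$ over $L$ there is an integer $m\geq1$ such that $\abar/m$ is good.
\end{fact}

\begin{fact}\label{fact:hom}
If $L$, $H$ and $H'$ are strong spaces in $\B$, then every isomorphism from $H$ to $H'$ over $L$ is a partial elementary map of $\B$.
\end{fact}

Fact~\ref{fact:hom} is the homogeneity of the Fra\"iss\'e limit of \cite[Theorem~5.9]{BK18}. It passes to $\B$ because each finite subset of $\B$ lies in a countable elementary substructure isomorphic to that limit; see \cite[\S6]{BK18} and \cite[Lemma~5.4]{Kir10}.

\section{Linear independence over the periodic points}\label{sec:periodic}

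In this section $k\subseteq K$ are algebraically closed fields of characteristic $0$ with $\td(K/k)$ finite, and $\Gamma$ is a subgroup of $K^\times$ of finite rank. Call a subset of $\Gamma$ \emph{small} if its image in $K^\times/k^\times$ is finite.

\begin{lemma}\label{lem:ratio}
Let $U\subseteq K$ be a finite-dimensional $k$-vector space. The elements of $\Gamma$ of the form $u/u'$, with $u,u'\in U\setminus\{0\}$, form a small set.
\end{lemma}

\begin{proof}
Consider the valuations of $K$ that are trivial on $k$. Each $y\notin k$ has non-zero value under one of them, namely any extension of the $y$-adic valuation of $k(y)$. The group $\Gamma k^\times/k^\times$ is torsion-free of finite rank, and passing to the kernel of a non-zero homomorphism into a value group lowers the rank. Hence finitely many of these valuations separate the elements of $\Gamma k^\times/k^\times$. Each of them takes only finitely many values on $U\setminus\{0\}$, because elements with distinct values are $k$-linearly independent.
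\end{proof}

\begin{lemma}\label{lem:unit}
Let $U\subseteq K$ be a finite-dimensional $k$-vector space and let $m\geq1$. There is a small set $S$ such that, whenever
\[
u_1y_1+\dots+u_my_m=0
\]
with $y_i\in\Gamma$ and with $u_i\in U$ not all zero, we have $y_i/y_j\in S$ for some $i\neq j$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $U$ at once. For $m=1$ there is no such relation.

Let $\mathcal D$ be the finite set of partial derivations of $K/k$ with respect to a transcendence basis. Their common kernel is $k$. For $D\in\mathcal D$ the map $y\mapsto Dy/y$ is a homomorphism $\Gamma\to(K,+)$, so its image spans a finite-dimensional $\Q$-vector space. Therefore the elements
\[
u\,Du'\quad\text{and}\quad uu'\,Dy/y\qquad(u,u'\in U,\ y\in\Gamma,\ D\in\mathcal D)
\]
span a finite-dimensional $k$-vector space $U'$. Take $S$ to be the union of the small set of Lemma~\ref{lem:ratio} for $U$ and the small set given by induction for $U'$ and $m-1$.

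Given a relation as in the statement, we may assume $u_m\neq0$. Divide by $u_my_m$, apply $D\in\mathcal D$, and multiply by $u_m^2y_m$. The result is $\sum_{i<m}u_i'y_i=0$, where
\[
u_i'=\frac{u_m^2y_m}{y_i}\,D\Bigl(\frac{u_iy_i}{u_my_m}\Bigr)
=u_mDu_i-u_iDu_m+u_iu_m\frac{D(y_i/y_m)}{y_i/y_m}\in U'.
\]
If for some $D$ the $u_i'$ are not all zero, the induction hypothesis applies. Otherwise every $u_iy_i/(u_my_m)$ lies in $k$. Some $u_i$ with $i<m$ is non-zero, and then $y_i/y_m=\lambda u_m/u_i$ with $\lambda\in k^\times$. So $y_i/y_m\in S$.
\end{proof}

Now let $\sigma$ be an automorphism of $K$. An element is \emph{periodic} if some positive power of $\sigma$ fixes it. The periodic elements form a subfield, which does not change when $\sigma$ is replaced by a positive power. This subfield is algebraically closed, since a power of $\sigma$ that fixes a non-zero polynomial permutes its roots.

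\begin{proposition}\label{prop:indep}
Suppose that $k$ is the field of periodic elements of $\sigma$, that $\sigma(\Gamma)=\Gamma$, and that $t\in K$ satisfies $\sigma t-t\in k$. Then elements of $\Gamma$ which are pairwise distinct modulo $k^\times$ are linearly independent over $k[t]$.
\end{proposition}

\begin{proof}
Consider the subgroup
\[
\Delta:=\{y\in\Gamma:\sigma^q(y)/y\in k\text{ for some }q\geq1\}
\]
and the ring $R:=k[t,\Delta]$. The $\sigma$-orbit of any element of $R$ spans a finite-dimensional $k$-vector space, because this holds for the generators and is preserved by sums and products.

\smallskip
\noindent\textbf{Claim.} \emph{Elements $z_1,\dots,z_m\in\Gamma$ which are pairwise distinct modulo $\Delta$ are linearly independent over $R$.}

\smallskip
Suppose $\sum r_iz_i=0$ with $r_i\in R$ not all zero. Let $U$ be the $k$-span of the orbits of the $r_i$, and take $S$ from Lemma~\ref{lem:unit}. For each $n\geq0$ we have $\sum\sigma^n(r_i)\sigma^n(z_i)=0$, so $\sigma^n(z_i/z_j)\in S$ for some $i\neq j$. Since $S$ is small, two exponents $n<n'$ give the same pair $(i,j)$ and the same class modulo $k^\times$. Thus $z:=z_i/z_j$ satisfies $\sigma^{n'-n}(z)/z\in k$, that is, $z\in\Delta$. This contradiction proves the claim.

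\smallskip
Now suppose $\sum p_i(t)y_i=0$, where the $p_i$ are polynomials over $k$ and the $y_i\in\Gamma$ are pairwise distinct modulo $k^\times$. We must show that each $p_i(t)$ is zero. Group the terms according to the coset of $\Delta$ containing $y_i$. By the claim each group sums to zero. Taking one group and dividing by one of its $y_i$, we may assume that all the $y_i$ lie in $\Delta$.

After replacing $\sigma$ by a power, we have $\sigma y_i=\lambda_iy_i$ and $\sigma t=t+c$ with $\lambda_i,c\in k$. Choose $q\geq1$ such that $\sigma^q$ fixes $c$, the $\lambda_i$ and the coefficients of the $p_i$. Then it also fixes
\[
\sigma^q(y_i)/y_i=\prod_{0\leq j<q}\sigma^j\lambda_i
\qquad\text{and}\qquad
\sigma^qt-t=\sum_{0\leq j<q}\sigma^jc.
\]
So, replacing $\sigma$ by $\sigma^q$, we may assume that $c$, the $\lambda_i$ and the coefficients of the $p_i$ all lie in the fixed field $C$ of $\sigma$. The $\lambda_i$ are distinct, for $\lambda_i=\lambda_j$ gives $y_i/y_j\in C\subseteq k$. For any polynomial $p$ over $C$,
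\[
(\sigma-\lambda_i)\bigl(p(t)y_i\bigr)=\lambda_i\bigl(p(t+c)-p(t)\bigr)y_i.
\]
Taking differences lowers the degree, so $p_i(t)y_i$ lies in the generalised $\lambda_i$-eigenspace of the $C$-linear map $\sigma$. The sum of these eigenspaces is direct. Hence every $p_i(t)$ is zero.
\end{proof}

\section{The strong hull is algebraic}\label{sec:lower}

Throughout this section $F$ is any exponential field with standard kernel and the Schanuel Property. Let $H$ be a space and let $K$ be an algebraic closure of $F_H$. Call a field automorphism $\sigma$ of $K$ \emph{admissible} if
\[
\sigma\tau=\tau,\qquad \sigma(H)=H,\qquad\text{and}\qquad
\sigma(e^h)/e^{\sigma h}\in\mu\quad\text{for all }h\in H.
\]
The admissible automorphisms form a group, which acts $\Q$-linearly on $H$. Allowing the roots of unity here is what lets us do without Kummer theory.

\begin{proposition}\label{prop:schanuel}
Let $\sigma$ be admissible, and let $P$ be the space of periodic elements of $H$. Then $\delta(H/P)\geq0$.
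\end{proposition}

\begin{proof}
Let $k$ be the field of periodic elements of $K$, so that $P=H\cap k$. As $k$ is algebraically closed,
\[
H_1:=\{h\in H:e^h\in k\}
\]
is a $\Q$-subspace. If $\sigma^qh=h$ then $\sigma^q$ fixes a positive power of $e^h$. Hence $P\subseteq H_1$ and $F_P\subseteq k$. It therefore suffices to prove that $\td(K/k)\geq\dim(H/P)$.

Replacing $\sigma$ by a power, we may assume that it fixes $e^h$ for each $h$ in a basis of $H_1$. For these $h$ we have $e^{\sigma h-h}\in\mu$, so $\sigma h-h\in\Q\tau$. Thus $\sigma-1$ maps $H_1$ linearly into the line $\Q\tau$, with kernel contained in $P$. It follows that $H_1=P+\Q t$ for some $t$, possibly zero, and that $\sigma t-t\in k$. Since $t\in k$ exactly when $t\in P$, we have
\[
\td(k(t)/k)=\dim(H_1/P).
\]

The group $\Gamma:=\exp(H)$ has finite rank. It contains $\mu$, so $\sigma(\Gamma)=\Gamma$. Let $h_1,\dots,h_r$ be a basis of $H$ over $H_1$. Distinct monomials in $e^{h_1},\dots,e^{h_r}$ are distinct modulo $k^\times$, so by Proposition~\ref{prop:indep} they are linearly independent over $k[t]$. In other words, the $e^{h_i}$ are algebraically independent over $k(t)$, and
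\[
\td(K/k(t))\geq\dim(H/H_1).
\]
Adding the two displayed formulas completes the proof.
\end{proof}

To pass from one automorphism to a group of them we use a classical fact.

\begin{fact}\label{fact:burnside}
Every torsion subgroup of $\GL_n(\Q)$ is finite.
\end{fact}

Indeed, the eigenvalues of its elements are roots of unity of degree at most $n$ over $\Q$, so the group has finite exponent. By Burnside's theorem \cite{Bur05}, a subgroup of $\GL_n(\C)$ of finite exponent is finite.

\begin{proposition}\label{prop:lower}
For every $B\subseteq F$ we have $\hull{B}^{\EA}\subseteq\acl(B)$.
\end{proposition}

\begin{proof}
It is enough to show that $\hull{B}\subseteq\acl(B)$ for finite $B$. Put $L:=\Span_\Q(B,\tau)$, which lies in $\acl(B)$, and $H:=\hull{L}=\hull{B}$. Choose any basis $\abar$ of $H$ over $L$, and let $V:=\Loc(\abar,e^{\abar}/F_L)$. The set $V^\dagger_L$ is definable over $L$ and contains $\abar$, so we need only show that it is finite.

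Let $G$ be the group of admissible automorphisms of $K$ that fix $F_L$ pointwise. For $\sigma\in G$, the space $P$ of periodic elements of $H$ contains $L$, and $\delta(P)\leq\delta(H)$ by Proposition~\ref{prop:schanuel}. Lemma~\ref{lem:hull} gives $P=H$. As $H$ is finite-dimensional, $\sigma$ has finite order on $H$. By Fact~\ref{fact:burnside} the image of $G$ in $\GL(H)$ is finite, and so the orbit $G\abar$ is finite.

It remains to see that $V^\dagger_L\subseteq G\abar$. Take $\abar'\in V^\dagger_L$ and put $H':=L+\Span_\Q(\abar')$. Then $\dim H'=\dim H$ and $\td(\abar',e^{\abar'}/F_L)\leq\dim V$, so $\delta(H')\leq\delta(H)$. By Lemma~\ref{lem:hull} equality holds and $H'\supseteq H$. Therefore $H'=H$, and $(\abar',e^{\abar'})$ is generic in $V$ over $F_L$. We obtain a field isomorphism
\[
F_L(\abar,e^{\abar})\longrightarrow F_L(\abar',e^{\abar'}),\qquad
(\abar,e^{\abar})\longmapsto(\abar',e^{\abar'}),
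\]
over $F_L$. Since $K$ is an algebraic closure of both fields, it extends to an automorphism $\sigma$ of $K$, and $\sigma(H)=H'=H$. The homomorphism $h\mapsto\sigma(e^h)/e^{\sigma h}$ is trivial on $L+\sum_i\Z a_i$. Every element of $H$ has a positive multiple in this subgroup, so the homomorphism takes its values in $\mu$. Thus $\sigma\in G$ and $\abar'=\sigma\abar$.
\end{proof}

\section{Bounding the algebraic closure from above}\label{sec:upper}

We now work in $\B$.

\begin{proposition}\label{prop:upper}
If $L$ is a strong space, then $\acl(L)\subseteq\gen{L}^{\EA}$.
\end{proposition}

\begin{proof}
Let $c\in\acl(L)$ and $H:=\hull{L\cup\{c\}}$. By Proposition~\ref{prop:lower}, $H\subseteq\acl(L)$. Write $k$ for the field-theoretic algebraic closure of $F_L$ in $\B$.

If some $h\in H\setminus L$ lies in $k$, then $\delta(h/L)=0$, so $L+\Q h$ is strong. Replacing $L$ by $L+\Q h$ changes none of $H$, $\acl(L)$ and $\gen{L}^{\EA}$. After finitely many such replacements we may assume that $H\cap k=L$. We show that now $H=L$, which gives $c\in L$.

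Suppose that $H\neq L$. In each of the two cases below we find a tuple from $H$ whose type over $L$ has infinitely many realisations, contradicting $H\subseteq\acl(L)$.

\subsection*{Case 1}
\emph{Some $h\in H$ is transcendental over $k(e^h)$, and $L+\Q h$ is strong.}

By Fact~\ref{fact:good}, after dividing $h$ by a positive integer we may assume that it is a good basis of $L+\Q h$ over $L$. For $j\in\Z$, the element $h+j\tau$ has exponential $e^h$ and is transcendental over $k(e^h)$. So \eqref{eq:locus} holds for $h$ and $h+j\tau$. They span the same strong space over $L$, and Fact~\ref{fact:hom} shows that all the $h+j\tau$ have the same type over $L$.

\subsection*{Case 2}
\emph{There is no such $h$.}

First, no $h\in H\setminus L$ has $e^h\in k$. Such an $h$ would be transcendental over $k=k(e^h)$ with $\delta(h/L)=0$, putting us in Case~1.

Second, $\delta(H/L)=0$. Indeed, Lemma~\ref{lem:hull} gives $0\leq\delta(H/L)\leq\delta(c/L)\leq1$. If $\delta(H/L)=1$, then $c$ and $e^c$ are algebraically independent over $k$, and $L+\Q c$ is strong by the same lemma. This again puts us in Case~1.

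Take a good basis $\abar$ of $H$ over $L$, of length $n\geq1$, and let $V:=\Loc(\abar,e^{\abar}/k)$. This variety is irreducible. It has dimension $n$ because $\delta(H/L)=0$, and it is rotund because $L$ is strong. It is free because neither $h$ nor $e^h$ lies in $k$ for $h\in H\setminus L$. Hence $V^\dagger_L$ is infinite, by Strong Exponential-Algebraic Closedness.

Let $\abar'\in V^\dagger_L$. Since $L$ is strong, $\td(\abar',e^{\abar'}/k)\geq n$, so $(\abar',e^{\abar'})$ is generic in $V$ over $k$. Thus \eqref{eq:locus} holds, and $\delta(\abar'/L)=0$, so that $L+\Span_\Q(\abar')$ is strong. By Fact~\ref{fact:hom}, $\abar'$ has the same type over $L$ as $\abar$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of $\acl(B)$ and $\hull{B}^{\EA}$ is the union of the corresponding sets for the finite subsets of $B$, so we may assume that $B$ is finite. Then $\hull{B}$ is a strong space, and Propositions~\ref{prop:lower} and~\ref{prop:upper} give
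\[
\hull{B}^{\EA}\subseteq\acl(B)\subseteq\acl(\hull{B})\subseteq\hull{B}^{\EA}.\qedhere
\]
\end{proof}

\section{Discussion of the hypotheses}\label{sec:discussion}

\subsection{The role of Mordell--Lang}
Laurent's theorem controls all the points of a finite rank group on a variety, and that is an arithmetic matter. Here we only need to control the translates of a single relation under $\sigma$, and only up to periodic factors. The periodic field can then be treated as a field of constants, which makes derivations and valuations available. Arithmetic enters Theorem~\ref{thm:main} only through Facts~\ref{fact:good} and~\ref{fact:hom}, which belong to the construction of $\B$ and are also used in \cite{AK25}.

\subsection{Complex exponentiation}
Proposition~\ref{prop:lower} makes no assumption of existential closedness or homogeneity. So Schanuel's conjecture alone implies that $\hull{B}^{\EA}\subseteq\acl(B)$ for every subset $B$ of $\C_{\exp}$, a conclusion anticipated in \cite[\S6.4]{AK25}. Our argument for the opposite inclusion does use both properties, and we make no claim about that inclusion in $\C_{\exp}$.

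\end{document}
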